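# Critical Coupling for Phase Synchronization on Single-Layer and Duplex Spatial Networks with Total Cost Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Li network is an $L\times L$ lattice with random shortcuts of total length $L^2$, in which a pair at distance $r$ is chosen with probability proportional to $r^{-\alpha}$. Simulations have suggested that Kuramoto oscillators on it synchronize for $\alpha<3$, and that a few inter-links suffice to synchronize two such layers. We prove how these thresholds scale with size in the full nonlinear model with Gaussian frequencies. For every $\alpha\neq3$, including $\alpha<3$, the coupling needed to lock all phases inside a short arc grows as an explicit power of $L$, up to logarithms. At $\alpha=3$ it has exact order $(\ln L)^2\ln\ln L$. Among all networks of the same cost the smallest possible order is $(\ln L)^2$, and a hierarchical network attains it. For duplex Li networks the critical inter-link density has order $1/L$, and the probability of global synchronization converges to an error function.

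## 1 Introduction

Many systems that must keep time together, such as power grids and neural tissue, are laid out in space. Long links help them synchronize but are expensive. A basic question is how much synchronization a given length of wire can buy.

The standard setting is the Kuramoto model [1]. On lattices, random frequencies obstruct global locking [2], and linearized theory predicts that phase order requires dimension greater than four [3]. That theory has been extended to power-law couplings [4] and to networks of finite spectral dimension [5]. Its predictions need proof, because nonlinearity can overturn them [6]. Networks have also been optimized for synchrony under a budget, numerically for wire length [7], and recently with links chosen according to the frequencies [8].

In multilayer networks the links between layers matter as well. Inter-layer synchronization has been seen to survive the removal of many of them [9].

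Li et al. [10] added a total cost constraint to Kleinberg's lattice [11] and found that navigation in the plane is best at $\alpha=3$. Niu, Wu, Lu and Feng [12] simulated Kuramoto oscillators on these networks. For $L=50$ they observed synchronization when $\alpha<3$ and the coupling exceeds about $4$, and little when $\alpha>3$. For small duplex networks they found a critical inter-link density near $0.1$. We know of no proved threshold for this model.

In this paper we determine the growth of the single-layer threshold for every $\alpha$, find the best order achievable by any placement of shortcuts, and obtain the limit law of the duplex transition. Several tools come from earlier work. The convexity of the locking problem at small phase differences is well known [13]. Dario, Harel and Peled [14] combined concentration with heat kernel bounds for random-field surfaces on $\mathbb Z^d$. Nash's method [15] has been applied to long-range percolation without a cost constraint [16]. Our lower bound adapts the greedy descent familiar from branching random walks.

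## 2 Results and Discussion

### 2.1 Synchronization on single-layer networks

Let $V$ be the $L\times L$ square lattice with free boundary. Put
$$L=2^n,\qquad N=L^2,\qquad \kappa=\ln n .$$
A *network* consists of the lattice links and some shortcuts. Its *cost* is the sum of the Manhattan lengths $r_e$ of the shortcuts. For the Li network with exponent $\alpha\ge0$, pairs $e$ are drawn independently with probability proportional to $r_e^{-\alpha}$, and are added until the next one would raise the cost above $N$. Repeated pairs give parallel links.

As in [12], the phases obey
$$\dot\theta_i=\omega_i+\frac{\lambda}{k_i}\sum_{j\sim i}\sin(\theta_j-\theta_i),\tag{1}$$
where $k_i$ is the degree. The $\omega_i$ are independent standard normal variables, independent of the network.

Fix $0<\gamma<\pi/2$. The network is *synchronized* if (1) has a solution $\theta_i=\Omega t+\theta_i^*$ with all $\theta_i^*$ in an arc of length $\gamma$. The order parameter $R=|N^{-1}\sum_je^{\mathrm i\theta_j}|$ is then at least $\cos(\gamma/2)$.

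Throughout, $L$ is large and "whp" means with probability tending to one. The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on fixed parameters such as $\alpha$ and $\gamma$. Define
$$\beta(\alpha)=\begin{cases}1/2,&0\le\alpha\le2,\\ (3-\alpha)/(4-\alpha),&2\le\alpha\le3,\\ \alpha-3,&3\le\alpha\le4,\\ 1,&\alpha\ge4.\end{cases}$$

**Theorem 1.** *Consider the Li network.*

*(a) For $\alpha\ne3$, whp it is not synchronized if $\lambda\le L^{\beta(\alpha)}n^{-2}$, and whp it is synchronized if $\lambda\ge L^{\beta(\alpha)}n^{5}$.*

*(b) For $\alpha=3$, whp it is not synchronized if $\lambda\le cn^2\ln n$, and whp it is synchronized if $\lambda\ge Cn^2\ln n$.*

**Theorem 2.** *Let $1\le b\le n$. If $\lambda\le cn^2/b$, every network of cost at most $bN$ is synchronized with probability at most $e^{-\sqrt L}$. Conversely, there is a network of cost at most $bN$, with no parallel links and degrees at most $10$, that is synchronized whp if $\lambda\ge Cn^2/b$.*

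Thus the favorable range $\alpha<3$ seen in [12] shrinks to the single point $\alpha=3$ in large networks. This does not conflict with those simulations, since $\sqrt L$ is still smaller than $(\ln L)^2$ at $L=50$. The Li network with $\alpha=3$ misses the optimum by a factor of order exactly $\ln\ln L$.

**Notation and standard facts.** Let $\mathcal D_j$ be the partition of $V$ into dyadic squares of side $\ell_j=2^j$. For a function $u$ on $V$, let $u_B$ be its mean on $B$, and let $\Pi_ju$ equal $u_B$ on each $B\in\mathcal D_j$. We write $\|u\|$ for the Euclidean norm and $\operatorname{osc}u=\max u-\min u$.

The energy $\mathcal E(u)$ is the sum of $(u_x-u_y)^2$ over all links. A subscript $B$ restricts it to links inside $B$, and the superscript "lat" to lattice links. For $h$ with zero sum, put $\|h\|_*=\sup\{\langle h,u\rangle:\mathcal E(u)\le1\}$. A square or $2\times1$ rectangle $B$ of side $\ell$ satisfies the Poincaré and resistance bounds
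$$\sum_{x\in B}(u_x-u_B)^2\lesssim\ell^2\mathcal E^{\rm lat}_B(u),\qquad \max_{x\in B}(u_x-u_B)^2\lesssim\ln(2\ell)\,\mathcal E^{\rm lat}_B(u).\tag{2}$$

We use two concentration results.

- An $M$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2M^2}$ [17].
- Let $X$ be a sum of independent positive semidefinite matrices of dimension at most $N$ and norm at most $\varepsilon$. Let $\mu_-,\mu_+$ be the extreme eigenvalues of $\mathbb EX$. The matrix Chernoff bounds [18] state that $\mathbb P(\lambda_{\min}(X)\le\mu_-/2)\le Ne^{-\mu_-/8\varepsilon}$, and $\mathbb P(\lambda_{\max}(X)\ge t)\le N2^{-t/\varepsilon}$ for $t\ge6\mu_+$.

**The locked state.** Let $S$ equal $\sin$ on $[-\gamma,\gamma]$ and continue it linearly with slope $\cos\gamma$. For $f$ with zero sum, strict convexity gives a unique mean-zero solution $\Theta(f)$ of
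$$\lambda\sum_{j\sim i}S(\Theta_i-\Theta_j)=f_i .$$
Multiplying (1) by $k_i$ and summing shows that a locked state has $\Omega=\sum k_i\omega_i/\sum k_i$. Put $f_i=k_i(\omega_i-\Omega)$ and $\Theta=\Theta(f)$. Then the network is synchronized exactly when $\operatorname{osc}\Theta\le\gamma$.

Call $G$ *admissible* if it inverts, on zero-sum vectors, a Laplacian of the network with link weights in $[\cos\gamma,1]$. By the mean value theorem, for any zero-sum $f,h$ there is an admissible $G$ with
$$\Theta(f+h)-\Theta(f)=\lambda^{-1}Gh,\qquad \langle h,Gh\rangle\ge\|h\|_*^2,\qquad \mathcal E(Gh)\lesssim\|h\|_*^2.\tag{3}$$

This criterion also describes the dynamics. With $\sin$ replaced by $S$, the difference of two solutions of (1) obeys a heat equation with uniformly positive weights. Its oscillation never increases and decays exponentially. Hence, if $\operatorname{osc}\Theta>\gamma$, no trajectory of (1) stays within an arc of length $\gamma$ for all large times. If $\operatorname{osc}\Theta\le\gamma/3$, every trajectory starting within an arc of length $\gamma/3$ converges to the synchronized state. Our upper bounds give this stronger condition.

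**Comparison with independent shortcuts.** Put
$$p(e)=\frac{Nr_e^{-\alpha}}{\sum_{e'}r_{e'}^{1-\alpha}}\asymp\rho\,r_e^{-\alpha},\qquad \rho=\begin{cases}L^{\alpha-3},&\alpha<3,\\ 1/n,&\alpha=3,\\ 1,&\alpha>3.\end{cases}$$
Stopping the draws at an independent Poisson time produces a Poisson process of shortcuts. With intensity $p/2$ or $2p$, its cost has mean $N/2$ or $2N$ and variance $O(LN)$. So whp the Li shortcuts contain a Poisson process of intensity $p/2$ and are contained in one of intensity $2p$. In particular, whp $\max_ik_i\lesssim n$.

### 2.2 The impact of total cost on synchronization

This subsection proves the negative parts of both theorems. Split each dyadic square into two equal rectangles, and each rectangle into two squares. If $B$ splits into $B^+$ and $B^-$, put
$$\varphi_B=|B|^{-1/2}(\mathbf 1_{B^+}-\mathbf 1_{B^-}),\qquad m_B=\|\varphi_B\|_*^2,\qquad y_j=\ell_j^{-1}\operatorname*{avg}_{B\in\mathcal D_j}m_B\quad(1\le j\le n).$$
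The $\varphi_B$ are orthonormal. We measure the spread of the phases by
$$W^2=\frac1N\sum_i\Theta_i^2,\qquad F(\Theta)=\operatorname*{avg}_{Q\in\mathcal D_{\lfloor n/3\rfloor}}\Big(\max_Q\Theta-\Theta_Q\Big).$$
Both $W$ and $F$ are at most $\operatorname{osc}\Theta$.

**Lemma 1.** *For every network:*

*(a) $\mathbb P(W\le W_0)\le3\lambda W_0\big(\sum_jy_j^2\big)^{-1/2}$ for all $W_0>0$.*

*(b) With probability at least $1-e^{-\sqrt L}$, we have $\lambda F(\Theta)\ge c\sum_{j\le n/3}y_j-1$.*

*Proof.* Write $k_i\omega_i=g_i+g_i'$, where $g$ is a standard Gaussian vector independent of $g'$. Let $\xi_B=\langle g,\varphi_B\rangle$. Changing $\xi_B$ alone leaves $\Omega$ fixed and moves $f$ along $\varphi_B$. By (3), $\langle\Theta,\varphi_B\rangle$ then increases in $\xi_B$ with slope at least $m_B/\lambda$.

(a) It follows that $|\langle\Theta,\varphi_B\rangle|\le tm_B/\lambda$ has probability at most $t$. Give each square $B$ the weight $m_B^2$. By Markov's inequality, with probability at least $1-2t$ the squares violating this inequality carry at least half the weight. Bessel's inequality then gives
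$$W^2>\frac{t^2}{2\lambda^2N}\sum_Bm_B^2\ge\frac{t^2}{2\lambda^2}\sum_jy_j^2 .$$
Choose $t$ so that the right side equals $W_0^2$.

(b) Condition on $g'$ and on the sums of $g$ over the squares $Q$. In each $Q$, start at $B=Q$ and move to $B^+$ if $\xi_B>0$, and to $B^-$ otherwise, until one node remains. The step from $B$ changes the local mean of $\Theta$ by
$$|B|^{-1/2}\operatorname{sign}(\xi_B)\,\langle\Theta,\varphi_B\rangle .$$
Pairing $\xi_B$ with $-\xi_B$ shows that its mean, given all variables other than $\xi_B$, is at least $\sqrt{2/\pi}\,m_B/(\lambda|B|^{1/2})$. The path visits $B$ with probability $|B|/|Q|$, independently of $\xi_B$. Summing the steps shows that the conditional mean of $\lambda F$ is at least $c\sum_{j\le n/3}y_j$.

Next, (2) and the Cauchy–Schwarz inequality give $|F(\Theta+v)-F(\Theta)|\lesssim\sqrt n\,L^{-2/3}\mathcal E(v)^{1/2}$. By (3),
$$\lambda\,|F(\Theta(f+h))-F(\Theta(f))|\lesssim\sqrt n\,L^{-2/3}\|h\|_*.\tag{4}$$
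If $h$ sums to zero on every $Q$, then $\|h\|_*\lesssim L^{1/3}\|h\|$ by (2). So $\lambda F$ is $C\sqrt nL^{-1/3}$-Lipschitz in the remaining Gaussian variables. Concentration completes the proof. ∎

To estimate $y_j$, note that any test functions $\psi_B$ satisfy
$$y_j\ge\frac{(\operatorname{avg}\langle\varphi_B,\psi_B\rangle)^2}{\ell_j\operatorname{avg}\mathcal E(\psi_B)}.\tag{5}$$
Take $\psi_B(x)=\operatorname{dist}(x,\mathbb Z^2\setminus B^+)/\ell_j$, so that $\langle\varphi_B,\psi_B\rangle\gtrsim\ell_j$. A link $e$ contributes to at most two of the energies, and at most $\min(1,r_e/\ell_j)^2$ to each. Therefore
$$y_j\gtrsim\frac1{w_j},\qquad w_j=\frac1N\sum_{\text{links }e}\min\Big(\ell_j,\frac{r_e^2}{\ell_j}\Big).\tag{6}$$

**Arbitrary networks.** Since $\sum_j\min(\ell_j,r^2/\ell_j)\le4r$, a cost of at most $bN$ gives $\sum_jw_j\le12b$. All scales draw on this one budget. By Cauchy–Schwarz, $\sum_{j\le n/3}y_j\gtrsim n^2/b$, and Lemma 1(b) proves the first part of Theorem 2.

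**Li networks with $\alpha\ne3$.** For the Poisson process of intensity $2p$,
$$\mathbb Ew_j\lesssim\ell_j^{-1}+\rho\sum_{r\le2L}r^{1-\alpha}\min(\ell_j,r^2/\ell_j).$$
The second term is $O(n\ell_j/L)$ for $\alpha\le2$, $O(\rho\ell_j^{3-\alpha})$ for $2<\alpha<4$, and $O(n/\ell_j)$ for $\alpha\ge4$. Take $\ell_j\asymp L^\beta$ if $\alpha<3$, and $\ell_j=L$ if $\alpha>3$. In each case $\mathbb Ew_j\lesssim nL^{-\beta}$. By Lemma 1(a) and (6),
$$\mathbb P(W\le W_0)\lesssim\lambda W_0\,nL^{-\beta}+o(1).\tag{7}$$
This proves the negative part of Theorem 1(a).

**Li networks with $\alpha=3$.** The additional factor $\kappa$ comes from the lattice resistance around the end of a shortcut. Let $s=n^{1/4}$. Call a shortcut *isolated* if its length exceeds $3s$ and no other shortcut ends within distance $3s$ of either of its ends.

In the dominating Poisson process a node carries $O(1/n)$ shortcuts on average. The expected length of all non-isolated shortcuts is therefore $O(N(\ln s+s^2)/n)$. So whp that length is at most $N/\kappa$.

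Orient each isolated shortcut as $(x,y)$, and define
$$\chi_x(z)=\Big(1-\frac{\ln(1+|z-x|)}{\ln(1+s)}\Big)_+,\qquad \psi_B'=\psi_B-\sum_{(x,y)\text{ isolated}}\big(\psi_B(x)-\psi_B(y)\big)\chi_x .$$
The supports of the $\chi_x$ are separated and contain no other shortcut ends, and $\mathcal E^{\rm lat}(\chi_x)\lesssim1/\kappa$. Thus $\psi'_B$ has zero difference across isolated shortcuts and the same differences as $\psi_B$ across the others. It follows that $\operatorname{avg}\mathcal E(\psi_B')\lesssim\ell_jw'_j$, where $w_j'$ is $w_j$ with the terms of isolated shortcuts divided by $\kappa$.

For $\ell_j\ge n$ we also have $\operatorname{avg}\|\psi'_B-\psi_B\|^2\lesssim s^2\ell_jw_j=o(\ell_j^2)$. So (5) gives $y_j\gtrsim1/w_j'$ at these scales. Since $\sum_{\ell_j\ge n}w_j'\lesssim1/\kappa$, Cauchy–Schwarz and Lemma 1(b) show that whp
$$\lambda F(\Theta)\gtrsim n^2\kappa.\tag{8}$$
This proves the negative part of Theorem 1(b).

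The failure of synchronization is not caused by a few extreme oscillators. Any locked state with real phases differing by at most $\gamma$ across each link equals $\Theta$ up to a shift. By (7), its mean-square width diverges whenever $\lambda=o(L^\beta/n)$ and $\alpha\ne3$. On any network of cost $N$ we have $\sum_j y_j^2\gtrsim n^3$, so by Lemma 1(a) the width diverges whenever $\lambda=o(n^{3/2})$.

### 2.3 Synchronization on an optimal hierarchical network

All upper bounds rest on the following criterion. Here $ku$ denotes the function $k_xu_x$.

**Lemma 2.** *Suppose that for all $u$ and $1\le j\le n$,*
$$\|u-\Pi_ju\|^2\le T_j\,\mathcal E(u),\qquad \|ku\|^2\le A_1\|u\|^2+A_2\,\mathcal E(u).$$
*Put $\sigma^2=\sum_j(T_j/\ell_j)^2$. Then with probability at least $1-1/N$,*
$$\lambda\max_x|\Theta_x|\lesssim\big[nA_1(A_1\sigma^2+nA_2)\big]^{1/2}.$$

*Proof.* Fix a node $x$ and an admissible $G$, with Laplacian $\Delta$. Put $v=\delta_x-1/N$ and $H(t)=\|e^{-t\Delta}v\|^2$. The function $e^{-t\Delta}v$ has $\ell^1$ norm at most $2$, so its projection by $\Pi_j$ has squared norm at most $4/\ell_j^2$. Hence
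$$-H'\gtrsim (H-4/\ell_j^2)/T_j .$$
Let $t_j$ be the first time at which $H\le8/\ell_j^2$. Then $t_1=0$ and $t_j-t_{j-1}\lesssim T_j$. Since $\Pi_ne^{-t\Delta}v=0$, we also have $-H'\gtrsim H/T_n$. Young's convolution inequality now gives
$$\|Gv\|^2=4\int_0^\infty tH(t)\,dt\lesssim\sum_j\Big(2^{-j}\sum_{i\le j}T_i\Big)^2\lesssim\sigma^2 .$$

Put $u=Gv$. By (2) and (3), $\mathcal E(u)\lesssim n$, so $\|ku\|^2\lesssim A_1\sigma^2+nA_2$. Let $\bar u=\sum k_yu_y/\sum k_y$. By (3), changing $\omega$ by $\zeta$ changes $\lambda\Theta_x$ by $\langle k(u-\bar u),\zeta\rangle$, for some admissible $G$. Since $\|k\|^2\le A_1N$ and $|\bar u|\le\|ku\|/\sqrt N$,
$$\|k(u-\bar u)\|\le(1+\sqrt{A_1})\|ku\|.$$
This bounds the Lipschitz constant of $\lambda\Theta_x$ uniformly. As $\Theta_x$ is odd in $\omega$, its mean is zero. Apply Gaussian concentration and a union bound over $x$. ∎

We now construct the network of Theorem 2. Let $d=2^{j_0}$ be the least power of two that is at least $8n/b$. For $B\in\mathcal D_j$ with $j\ge j_0$, let $H_B$ be the first $\ell_j/d$ nodes of the row at height $\ell_j/2$ in $B$. These sets are disjoint. For $j>j_0$ and each of the four children $B'$ of $B$, join the $i$th node of $H_{B'}$ to nodes $2i-1$ and $2i$ of $H_B$.

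Degrees are at most $10$. Each level costs at most $(N/\ell_j^2)(4\ell_j/d)(2\ell_j)=8N/d$, so the total cost is at most $bN$.

Let $U_j$ equal the mean of $u$ over $H_B$ on each $B\in\mathcal D_j$. The difference between the means over $H_B$ and $H_{B'}$ is the average difference across the $\ell_j/d$ links joining them. This and (2) give
$$\|U_j-U_{j-1}\|^2\le d\ell_j\,\mathcal E(u),\qquad \|u-U_{j_0}\|^2\lesssim d^2\ln d\;\mathcal E(u).$$
By the triangle inequality we may take $T_j\lesssim d^2\ln d+d\ell_j$ for $j\ge j_0$. For $j<j_0$, (2) gives $T_j\lesssim\ell_j^2$. Thus $\sigma^2\lesssim nd^2$. Lemma 2, with $A_1=100$ and $A_2=0$, gives $\lambda\max|\Theta_x|\lesssim nd\asymp n^2/b$. Theorem 2 is proved.

### 2.4 The impact of the spatial exponent

Split the Poisson shortcuts contained in the Li network into two independent processes of intensity $p/4$. The lattice and the first process form the *base*, with energy $\mathcal E^0$.

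Fix a dyadic square $U$ of side $\ell$. Consider the quadratic form made of $\mathcal E_U^{\rm lat}$ and of $cn^{-2}(u_x-u_y)^2$ for each pair in $U$ occupied by a base shortcut. Normalize it by its expectation, on mean-zero functions. By (2), each random summand has norm at most $Cc/n$. The deterministic part can be cut into equally small pieces.

For small $c$, the matrix Chernoff bound shows that whp, simultaneously for all $U$, the form is at least half its expectation. Each pair in $U$ is occupied with probability $\gtrsim\rho\ell^{-\alpha}$. Hence
$$\sum_{x\in U}(u_x-u_U)^2\lesssim n^2\rho^{-1}\ell^{\alpha-2}\,\mathcal E^0_U(u).\tag{9}$$

**The case $\alpha\ne3$.** Combine (2), (9) and the inequality $\|u-\Pi_ju\|\le\|u-\Pi_nu\|$. They allow us to take
$$\frac{T_j}{\ell_j}\lesssim n^2\times\begin{cases}\min(\ell_j,L/\ell_j),&\alpha\le2,\\ \min(\ell_j,(L/\ell_j)^{3-\alpha}),&2<\alpha<3,\\ \min(\ell_j,\ell_j^{\alpha-3}),&\alpha>3.\end{cases}$$
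Summing the geometric series gives $\sigma\lesssim n^2L^\beta$. Lemma 2, with $A_1\lesssim n^2$ and $A_2=0$, completes the proof of Theorem 1(a).

**The case $\alpha=3$.** Here the logarithms need more care. By (9), a child $B$ of $U$ satisfies $(u_B-u_U)^2\lesssim(n^3/\ell)\mathcal E^0_U(u)$. Sum the square roots along nested squares, using (2) below side $n^3$. For all dyadic $U$ and all $B\in\mathcal D_j$ we obtain
$$\max_{x\in U}(u_x-u_U)^2\lesssim\kappa\,\mathcal E_U^0(u),\qquad (u_B-u_V)^2\lesssim\frac{n^3}{\ell_j}\,\mathcal E^0(u).\tag{10}$$
Condition on a base satisfying (10). We use the second process to improve the estimate.

**Lemma 3.** *Whp, any two children $B,B'\in\mathcal D_j$ of a dyadic square $U$ satisfy $(u_B-u_{B'})^2\le R_j\,\mathcal E_U(u)$ for all $u$, where*
$$\sum_j(\ell_jR_j)^2\lesssim n^3\kappa^2,\qquad \ell_jR_j\lesssim n\kappa\ \text{ if }\ell_j>n^5 .$$

*Proof.* By the triangle inequality it suffices to treat children that share a side, say horizontally adjacent ones. Write $\ell=\ell_j$. Cut each child into $\nu^2$ dyadic *tiles* of side $r=\ell/\nu$, and each tile into $q$ dyadic *cells*. We choose $\nu$ and $q$ at the end.

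*Step 1: two tiles.* Let $D=X\cup Y$ be a pair of horizontally adjacent tiles. By thinning, the second process contains a homogeneous process of intensity $c/(nr^3)$ on $X\times Y$. Between cells $a\subset X$ and $a'\subset Y$ it places a Poisson number of links with mean $cr/(nq^2)$. Let $m$ be the integer part of half this mean, and assume $m\ge1$. Put $K=q^2m\asymp r/n$.

Call $(a,a')$ *deficient* if it has fewer than $m$ links. This has probability at most $e^{-m/4}$. From every other pair keep $m$ links at random. Given which pairs are deficient, the ends of the kept links are independent and uniform in their cells.

For a cell $a$, let $\zeta_a$ be the sum of $\delta_z-\mathbf 1_a/|a|$ over the kept ends $z\in a$. Then
$$u_X-u_Y=\frac1K\Big[\sum_{\text{kept }(x,y)}(u_x-u_y)-\sum_{a\subset X}\langle\zeta_a,u\rangle+\sum_{a'\subset Y}\langle\zeta_{a'},u\rangle\Big]+\frac1{q^2}\sum_{\text{deficient}}(u_a-u_{a'}).$$
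Let $\|\cdot\|_a$ be the Hilbert norm dual to $\mathcal E^0_a$, and let $t_D$ be the number of deficient pairs. By (2), $q^{-2}\sum_{a,a'}(u_a-u_{a'})^2\lesssim\mathcal E_D^{\rm lat}(u)$. Applying Cauchy–Schwarz to each sum gives
$$(u_X-u_Y)^2\lesssim R_D\,\mathcal E_D(u),\qquad R_D=\frac1K+\frac1{K^2}\sum_{a\subset D}\|\zeta_a\|_a^2+\frac{t_D}{q^2}.$$

*Step 2: averaging over tiles.* Telescope along the rows of tiles. This writes $u_B-u_{B'}$ as a combination of at most $2\nu^2$ differences $u_X-u_Y$, with coefficients in $[0,1/\nu]$. A link lies in at most two of the sets $D$. So we need only bound $\nu^{-2}\sum_DR_D$. Different $D$ use disjoint parts of the second process.

By (10), $\zeta_a$ is a sum of at most $qm$ independent centered vectors of norm $O(\sqrt\kappa)$. Thus $\mathbb E\|\zeta_a\|_a^2\lesssim\kappa qm$, and the bounded differences inequality [17] gives
$$\mathbb E\exp\big(c\|\zeta_a\|_a^2/(\kappa qm)\big)\le2 .$$
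There are at most $4q\nu^2$ such vectors, and they are independent given the deficient pairs. Also
$$\mathbb E\exp\Big(\frac m8\sum_Dt_D\Big)\le\exp(2q^2\nu^2e^{-m/8}).$$
By Markov's inequality, with probability at least $1-N^{-2}$,
$$\sum_D\sum_{a\subset D}\|\zeta_a\|_a^2\lesssim\kappa qm(q\nu^2+n),\qquad \sum_Dt_D\lesssim\frac{n+q^2\nu^2e^{-m/8}}m .$$
This probability permits a union bound over all $U$. If $m\gtrsim q$, then $e^{-m/8}\lesssim q^{-2}$, and we may take
$$\ell R_j\lesssim n\nu\Big(\kappa+\frac{\kappa n}{q\nu^2}+\frac n{\nu^2}\Big).\tag{11}$$
The last term is absent when no pair is deficient.

*Step 3: choice of parameters.* There are three ranges.

- For $\ell\le Cn^{3/2}$, use $R_j\lesssim1$ from (2). These levels contribute $O(n^3)$ to $\sum_j(\ell_jR_j)^2$.
- For $Cn^{3/2}<\ell\le n^5$, put $h=\ell/n^{3/2}$, $q\asymp h^{1/3}$ and $\nu^2\asymp n/\min(q,\kappa)$. Then $m\gtrsim h/q^2\asymp q$, and $m\ge1$ if $C$ is large. By (11), $(\ell R_j)^2\lesssim n^3\kappa^2/q+n^3\kappa$. There are $O(\kappa)$ such levels and $q$ grows geometrically, so they contribute $O(n^3\kappa^2)$.
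- For $\ell>n^5$, take $\nu=1$ and $q\asymp n$. Then $m\gtrsim n^2$, so whp no pair anywhere is deficient. By (11), $\ell R_j\lesssim n\kappa$. These levels contribute $O(n^3\kappa^2)$. ∎

Lemma 3 gives $\|\Pi_iu-\Pi_{i+1}u\|^2\lesssim\ell_i^2R_i\,\mathcal E(u)$. By orthogonality we may take $T_j\lesssim\sum_{i<j}\ell_i^2R_i$. Using Young's inequality for $\sigma$,
$$\sigma^2\lesssim n^3\kappa^2,\qquad T_n\lesssim Ln\kappa.\tag{12}$$

It remains to control the degrees. Consider the dyadic squares $B$ with side in $[n,2n)$. Whp each contains $O(n)$ shortcut ends, so $\sum_{x\in B}k_x^2\lesssim|B|$. By (2), $\max_Bu^2\lesssim u_B^2+\kappa\,\mathcal E_B(u)$. Summing over $B$ gives
$$\|ku\|^2\lesssim\|u\|^2+n^2\kappa\,\mathcal E(u).\tag{13}$$
Lemma 2 now shows that whp
$$\lambda\max_x|\Theta_x|\lesssim n^2\kappa.\tag{14}$$
This completes the proof of Theorem 1(b).

### 2.5 The impact of inter-links on duplex Li networks

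Take two independent Li networks with $\alpha=3$ and independent frequencies, labeled by superscripts $(1)$ and $(2)$. Each site belongs to a set $I$ independently with probability $P_{\rm link}$, and its two copies are then joined. Following [12], with inter-layer strength $\eta$,
$$\dot\theta_i^{(1)}=\omega_i^{(1)}+\frac\lambda{k_i^{(1)}}\sum_{j\sim i}\sin(\theta^{(1)}_j-\theta_i^{(1)})+\eta\,\mathbf 1_I(i)\sin(\theta_i^{(2)}-\theta^{(1)}_i),$$
and symmetrically for the second layer. *Global synchronization* means a locked state with all $2N$ phases in an arc of length $\gamma$.

**Theorem 3.** *For any parameters, global synchronization has probability at most $C\eta LP_{\rm link}$, with $C$ absolute. Now fix $\eta,\tau>0$ and let $P_{\rm link}=\tau/(\eta L)$.*

*(a) If $\lambda\le cn^2\ln n$, the probability of global synchronization tends to $0$.*

*(b) If $\lambda/(n^2\ln n)\to\infty$, it tends to $\operatorname{erf}(\tau\sin\gamma)$. The synchronized state is exponentially stable modulo a common rotation.*

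*Proof.* For $i\in I$ put $J_i=\eta\sin(\theta_i^{(2)}-\theta_i^{(1)})$. Let $\Omega^{(1)},\Omega^{(2)}$ be the degree-weighted mean frequencies of the layers. Summing each layer's equations with degree weights shows that a locked state satisfies
$$\sum_{i\in I}\mu_iJ_i=\Omega^{(2)}-\Omega^{(1)},\qquad \mu_i=\frac{k_i^{(1)}}{\sum_j k_j^{(1)}}+\frac{k_i^{(2)}}{\sum_j k_j^{(2)}}.\tag{15}$$
Given the networks and $I$, the difference $\Omega^{(2)}-\Omega^{(1)}$ is normal with variance at least $2/N$. Since $|J_i|\le\eta$ and $\mathbb E\sum_I\mu_i=2P_{\rm link}$, the first assertion follows.

Now write $P=P_{\rm link}=\tau/(\eta L)$. In each layer $N^{-1}\sum_i(k_i-4)^2\to0$ in probability, because shortcuts have density $O(1/n)$. Chebyshev's inequality gives $\sum_Ik_i=(1+o(1))P\sum_ik_i$. Therefore
$$Y=\frac{\Omega^{(2)}-\Omega^{(1)}}{\eta\sum_I\mu_i}\ \longrightarrow\ \frac{Z}{\sqrt2\,\tau}$$
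in distribution, where $Z$ is standard normal. By (15), global synchronization requires $|Y|\le\sin\gamma$. The probability of this event tends to $\operatorname{erf}(\tau\sin\gamma)$.

*Step 1: a weighted Poincaré inequality.* Work in one layer and put $\pi_x=k_x(\mathbf 1_I(x)+P)$. We claim that whp
$$\sum_x\pi_x(u_x-u_V)^2\lesssim n\kappa\,\mathcal E(u)\quad\text{for all }u.\tag{16}$$
The part with weight $Pk_x$ is covered by (12) and (13).

For the rest, let $j=\lfloor n/4\rfloor$. A square of $\mathcal D_j$ contains five points of $I$ with probability $O(L^{-5/2})$, so whp none does. Then (10) and $\max k_x\lesssim n$ give
$$\sum_{x\in I}k_x(u_x-(\Pi_ju)_x)^2\lesssim n\kappa\,\mathcal E(u).$$
Given the network, the forms $\mathbf 1_I(x)k_x((\Pi_ju)_x-u_V)^2$ are independent. By (10), each is at most $\mathcal E(u)$. The degrees have bounded average on each square of $\mathcal D_j$, so the expectation of the sum is $\lesssim PT_n\mathcal E(u)\lesssim n\kappa\,\mathcal E(u)$. The upper matrix Chernoff bound proves (16).

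*Step 2: the response of a layer.* Any currents with $|J_i|\le\eta$ change the forcing $f$ of the first layer by
$$h_x=k_x\Big(J_x\mathbf 1_I(x)-\frac{\sum_Ik_iJ_i}{\sum_ik_i}\Big),\qquad |h_x|\lesssim\pi_x .$$
The second layer is treated in the same way, with $-J$.

Since $\sum_x\pi_x\lesssim L$, (16) gives $\|h\|_*^2\lesssim Ln\kappa$. By (4), the change in $\lambda F$ is $o(1)$, uniformly in $J$. Together with (8), this proves (a).

For admissible $G$ with Laplacian $\Delta$, we have up to an additive constant
$$Gh=\int_0^\infty e^{-t\pi^{-1}\Delta}(h/\pi)\,dt .$$
The integrand is $O(1)$ by the maximum principle. By (16) and $\sum\pi_x/\min\pi_x\lesssim L^2$, it is also $O(Le^{-ct/(n\kappa)})$. Hence $\operatorname{osc}Gh\lesssim n^2\kappa$.

Let $\Theta^{(1)}(J)$ and $\Theta^{(2)}(J)$ be the perturbed mean-zero solutions. Under the hypothesis of (b), (3) and (14) show that whp both are bounded by some $\delta=o(1)$, uniformly in $J$.

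*Step 3: existence.* Suppose $|Y|<\sin(\gamma-4\delta)$, and put $\phi_0=\gamma-2\delta$. On $[-\eta,\eta]^I\times[-\phi_0,\phi_0]$ define a continuous map $(J,\phi)\mapsto(J',\phi')$ as follows. Set
$$J_i'=\eta\sin\big(\phi+\Theta_i^{(2)}(J)-\Theta_i^{(1)}(J)\big),$$
and let $\phi'$ be the point of $[-\phi_0,\phi_0]$ nearest to $\phi+\Omega^{(2)}-\Omega^{(1)}-\sum_I\mu_iJ_i'$.

Brouwer's theorem gives a fixed point. At $\phi=\pm\phi_0$ the correction to $\phi$ points strictly inward, by the assumption on $Y$. So the fixed point has $|\phi|<\phi_0$ and satisfies (15). The phases $\Theta^{(1)}(J)$ and $\phi+\Theta^{(2)}(J)$ then form a locked state in an arc of length at most $|\phi|+2\delta\le\gamma$.

All link cosines are positive. The Jacobian is therefore minus the Laplacian of a strongly connected, positively weighted digraph, which gives exponential stability. Since $\delta\to0$, the sufficient and necessary conditions on $Y$ have the same limiting probability. ∎

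The critical inter-link density is thus not a fixed fraction. Of order $\sqrt N$ inter-links are needed, which is just enough to carry the mismatch between the mean frequencies of the layers.

## 3 Conclusions

We have proved size-dependent thresholds for phase synchronization on spatial networks with a total cost constraint. On the Li network the critical coupling is $L^{\beta(\alpha)}$ up to logarithms, and $\beta$ vanishes only at $\alpha=3$. There the threshold has order $(\ln L)^2\ln\ln L$. The best order among all networks of the same cost, chosen without knowledge of the frequencies, is $(\ln L)^2$. For two layers the transition occurs at inter-link density of order $1/L$, with limit law $\operatorname{erf}(\tau\sin\gamma)$.

The proofs assume Gaussian frequencies and leave a logarithmic gap for $\alpha\ne3$. The negative results concern phases confined to an arc and, through the width $W$, locked states with small real phase differences across every link. They do not exclude partial order in states with vortices or drifting oscillators, which remains open.
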